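\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fix}{\operatorname{Fix}}

\begin{document}

\title[Finitely and infinitely many attractors]{Finitely and Infinitely Many Attractors for Piecewise Smooth Maps of the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the periodic orbits of large period of a non-flat piecewise $C^2$ map of the interval are uniformly repelling, provided its exceptional points are critical. Such a map has finitely many attractors, periodic ones included, if it has finitely many periodic points of each period. We deduce Palis' conjecture on the denseness of finitely many attractors for piecewise $C^r$ maps with any number of discontinuities and turning points. In the opposite direction, we construct a map with two affine branches and one cubic branch that has infinitely many hyperbolic attracting periodic orbits.
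\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conjecture of Palis \cite{Pa00,Pa05} predicts that every differentiable system can be approximated by systems for which finitely many attractors describe the future of almost every point. On the interval the question has two parts, since periodic and non-periodic attractors are controlled by different means.

For smooth maps with non-flat critical points both parts are understood. Non-periodic attractors are finite in number, by the work of Blokh and Lyubich \cite{BL,Ly} and of van Strien and Vargas \cite{vSV}. Periodic attractors were treated by Singer \cite{Si} for negative Schwarzian derivative. In general they were treated by Martens, de Melo and van Strien \cite{MMS}, who proved that orbits of large period are uniformly repelling; see also \cite{Ko}. This fails for flat critical points \cite{dM} and below class $C^2$ \cite{Iv}. Finally, hyperbolic maps are dense, by Kozlovski, Shen and van Strien \cite{KSS}.

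The one-dimensional models of flows with singularities are discontinuous \cite{GW,Ro}. For discontinuous maps, Brand\~ao, Palis and Pinheiro proved the finiteness of all attractors under negative Schwarzian derivative \cite{BPP14}, and of the \emph{non-periodic} attractors for all non-flat piecewise $C^2$ maps \cite{BPP19}. Pinheiro \cite{Pi} obtained the topological counterpart. These works leave the periodic attractors of a general piecewise smooth map uncontrolled. The theorem of \cite{MMS} does not apply to them: it concerns continuous maps with symmetric critical points, which have no wandering intervals. The closest result we know is due to Homburg \cite{Ho}, for continuous maps with corners and no critical points that are only finitely often renormalizable.

Here we treat the periodic attractors, and the answer depends on the nature of the discontinuities. If they are critical, as for contracting Lorenz-like flows, the periods of the attractors are always bounded. If they are not, a piecewise polynomial map can have infinitely many attractors. In both cases, maps with finitely many attractors are dense.

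The method also gives a short new proof of the theorem of Martens, de Melo and van Strien, which allows different orders on the two sides of a critical point.

\subsection{Statement of the main results}

Let $2\le r\le\infty$, let $\cc_f\subset(0,1)$ be a finite set of \emph{exceptional points}, and let $f:[0,1]\setminus\cc_f\to[0,1]$ be a $C^r$ local diffeomorphism. Each $c\in\cc_f$ gives two \emph{lateral points} $\gamma=c_\pm$, and $f(\gamma)$ denotes the one-sided limit.

\begin{Definition}
The map $f$ is a \emph{non-flat piecewise $C^r$ map} if, for each lateral point $\gamma=c_\pm$, there are an \emph{order} $\alpha\ge1$ and a $C^r$ diffeomorphism $\phi$ of a closed one-sided neighborhood of $c$, with $\phi(c)=0$, such that $|f(x)-f(\gamma)|=|\phi(x)|^\alpha$ on that side of $c$.

We call $\gamma$ \emph{critical} if $\alpha>1$ and \emph{regular} if $\alpha=1$. An exceptional point is critical, or regular, if both of its lateral points are. Otherwise it is \emph{mixed}.
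\end{Definition}

For $r=2$ this is the class of \cite{BPP19}. Periodic orbits are understood to avoid $\cc_f$. An orbit of period $n$ is \emph{non-repelling} if $|Df^n|\le1$ on it. We say that $f$ \emph{has finitely many attractors} if there are compact sets $A_1,\dots,A_k$ such that, for Lebesgue almost every $x$, the limit set $\omega_f(x)$ is one of them.

\begin{maintheorem}[Finiteness]\label{A}
Let $f$ be a non-flat piecewise $C^2$ map whose exceptional points are all critical. If $\fix(f^n)$ is finite for every $n\geq1$, then $f$ has finitely many attractors. The condition on $\fix(f^n)$ holds whenever $\cc_f\neq\emptyset$ and $f$ is real analytic on $[0,1]\setminus\cc_f$.
\end{maintheorem}

Let $PC^r_d$ be the space of maps of $[0,1]$ given by $d$ partition points and a $C^r$ map on the closure of each of the $d+1$ pieces. Two maps are close if their partition points are close and their pieces are $C^r$ close after affine rescaling.

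\begin{maintheorem}[Denseness of finiteness]\label{B}
\mbox{}
\begin{enumerate}
\item For all $d\ge0$ and $1\le r\le\infty$, the maps with finitely many attractors are dense in $PC^r_d$.
\item Every non-flat piecewise $C^r$ map without mixed points, $2\le r\le\infty$, is $C^r$ approximated by such maps with the same orders and finitely many attractors.
\end{enumerate}
\end{maintheorem}

The perturbations in (2) are described in Section~\ref{SecFin}, where finiteness is shown to hold on a residual set. We do not treat mixed points with prescribed orders. Nor do we address the parts of Palis' conjecture about physical measures and stochastic stability.

The next theorem shows that criticality cannot be dropped from Theorem~\ref{A}, and that the finiteness theorem of \cite{BPP19} does not extend to periodic attractors, even for polynomial branches.

\begin{maintheorem}[Infinitely many attractors]\label{C}
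There are $\tau$ close to $14$, $d$ close to $-1$ and small $\kappa,\theta>0$ such that the map of $[-2,15]$ given by
$$
f(x)=\begin{cases}
x+\tau&\text{if }x<d,\\
-x+\kappa(\theta x-x^3)&\text{if }d<x<1,\\
1-(x-1)/8&\text{if }x>1
\end{cases}
$$
has infinitely many hyperbolic attracting periodic orbits. Its derivative is bounded away from zero, and $\fix(f^n)$ is finite for every $n$.
\end{maintheorem}

Theorems~\ref{A} and~\ref{B} rest on the following estimate. It locates the only possible source of infinitely many attractors of growing period at the regular lateral points.

\begin{maintheorem}\label{D}
Let $f$ be a non-flat piecewise $C^2$ map, and let $V$ be a union of one-sided neighborhoods of its regular lateral points. There are $N\ge1$ and $\rho>0$ such that
$$|Df^n(p)|\ge1+\rho$$
for every periodic point $p$ of period $n\ge N$ whose orbit avoids $V$. In particular, if all exceptional points are critical, this holds for every periodic point of period $n\ge N$.
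\end{maintheorem}

No assumption is made on wandering intervals, renormalization, orientation or symmetry. The main step is a real bound for periodic orbits, Proposition~\ref{bounds}.

\section{Setting and preliminary facts}\label{SecPre}

A \emph{periodic-like} orbit is either a periodic orbit or the orbit of a lateral point that returns to itself. There are at most $2\#\cc_f$ orbits of the second kind.

\begin{Proposition}[{\cite[Theorem A]{BPP19}}]\label{BPP}
Let $f$ be a non-flat piecewise $C^2$ map. There are compact sets $A_1,\dots,A_k$ such that Lebesgue almost every $x$ is preperiodic, or converges to an attracting periodic-like orbit, or satisfies $\omega_f(x)=A_j$ for some $j$.
\end{Proposition}

\begin{Corollary}\label{criterion}
If $\fix(f^n)$ is finite for every $n$ and the non-repelling periodic orbits have bounded periods, then $f$ has finitely many attractors.
\end{Corollary}

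\begin{proof}
The preperiodic points form a countable set, and only finitely many periodic-like orbits are attracting.
\end{proof}

To prove Theorem~\ref{D} we may change $f$ where the orbits under study do not go, as is done in \cite{BPP19}. Extend the first and last monotone pieces of $f$ to a larger interval, with quadratic critical points at its two ends. Redefine $f$ inside $V$ so that each regular lateral point becomes quadratic. Then rescale to $[0,1]$.

A \emph{branch} is a component of $(0,1)\setminus\cc_f$. Until the end of Section~\ref{SecD} we may thus assume:
\begin{equation}\label{star}
\text{$f$ is non-flat, of order greater than $1$, at both ends of every branch.}
\end{equation}

The \emph{itinerary} of a point is the sequence of branches visited by its orbit. An \emph{$n$-cylinder} is a non-empty set of points whose itineraries begin with $n$ given branches. It is an open interval on which $f^n$ is a diffeomorphism. Distinct $n$-cylinders are disjoint.

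Let $x$ belong to a periodic orbit and to the branch $I$. A component $U$ of $I\setminus\{x\}$ is a \emph{trap} for this orbit if, for some $k\ge1$, it lies in a $k$-cylinder and $f^k(U)\subset U$.

\begin{Lemma}\label{comb}
\mbox{}
\begin{enumerate}
\item If the itinerary of a periodic point has least period $q$, then the point has period $q$ or $2q$. In the second case $f^q$ reverses orientation there.
\item The periodic orbits that have a trap have bounded periods.
\item Given $\zeta>0$, if $x$ has sufficiently large period and $n$ is at least this period, then $(x-\zeta,x+\zeta)$ is not contained in an $n$-cylinder.
\end{enumerate}
\end{Lemma}

\begin{proof}
The points with the given itinerary form an interval, which $f^q$ maps monotonically into itself. This proves (1).

All points of a trap have the itinerary of its periodic endpoint, and two traps at the same end of a branch intersect. So only finitely many itineraries occur, and (2) follows from (1).

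If (3) fails, there are counterexamples $x_k\to x$ with periods tending to infinity. Then all points of $(x-\zeta/2,x+\zeta/2)$ have the same itinerary. This interval contains $x_k$ for large $k$, which contradicts (1).
\end{proof}

Let $x$ lie in a branch $I$, and let $d(x)$ be its distance to $\partial I$. Extend $f|_I$ continuously to $\overline I$. Write $f[s,t]=|f(s)-f(t)|/|s-t|$ and $f[s,s]=|Df(s)|$. For distinct $a,b\in\overline I\setminus\{x\}$ put
$$Q_f(x;a,b)=\log\frac{f[x,x]\,f[a,b]}{f[x,a]\,f[x,b]}.$$
Then
\begin{equation}\label{identity}
|Df(x)|\,\Big|\frac1{f(a)-f(x)}-\frac1{f(b)-f(x)}\Big|
=e^{Q_f(x;a,b)}\Big|\frac1{a-x}-\frac1{b-x}\Big|.
\end{equation}

The next lemma is a form of the classical cross-ratio estimates \cite[Chapter IV]{MS}. As in \cite[Proposition 2]{vSV}, it matters that the error involves the length of the shorter interval.

\begin{Lemma}\label{dist}
There are $K\ge1$, $k_0>0$ and an increasing function $\varpi\le K$, with $\varpi(s)\to0$ as $s\to0$, such that:
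\begin{enumerate}
\item $|Df(x)|\le K f[x,a]$;
\item if $a<x<b$ and $m=\min\{x-a,b-x\}$, then
$Q_f(x;a,b)\ge k_0\,(m/d(x))^2-m\,\varpi(b-a)$;
\item if $a$ lies between $x$ and $b$, then $Q_f(x;a,b)\le K|x-a|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
After affine changes of coordinates, $f|_I$ is an increasing homeomorphism of $[0,1]$, with orders $\alpha,\beta>1$ at the ends. Let $P$ be the increasing homeomorphism of $[0,1]$ with $P'(t)$ proportional to $t^{\alpha-1}(1-t)^{\beta-1}$. Near $0$, $P$ is the $\alpha$-th power of an analytic diffeomorphism, and similarly near $1$. Hence $\varphi=P^{-1}\circ f$ is a $C^2$ diffeomorphism of $[0,1]$, and
$$Q_f(x;a,b)=Q_\varphi(x;a,b)+Q_P(\varphi(x);\varphi(a),\varphi(b)).$$

A point $z$ in the middle half of the interval between $x$ and $a$ satisfies $z\ge x/4$ and $1-z\ge(1-x)/4$. So $P[x,a]\ge\frac12 4^{2-\alpha-\beta}P'(x)$, which gives (1).

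For $g=\varphi$ or $P$, put $\Phi_g(s,t)=\log g[s,t]$. Then
$$Q_g(x;a,b)=\int_x^a\big(\partial_1\Phi_g(s,b)-\partial_1\Phi_g(s,x)\big)\,ds.$$
Since $\varphi[s,t]=\int_0^1\varphi'(t+u(s-t))\,du$, the function $\partial_1\Phi_\varphi$ is continuous on $[0,1]^2$. If $\varpi$ is its modulus of continuity, then $|Q_\varphi|\le|a-x|\,\varpi(|b-x|)$. The same holds with $a$ and $b$ exchanged.

For $P$ we have $Q_P=\int_x^a\int_x^b\partial_1\partial_2\Phi_P$, where
$$\partial_1\partial_2\Phi_P(s,t)=\frac1{(s-t)^2}\Big(\frac{P'(s)P'(t)}{P[s,t]^2}-1\Big).$$
Let $D$ be the maximum of $d(\cdot)$ between $s$ and $t$, and let $\beta_0=\min\{\alpha,\beta\}-1>0$. Between $s$ and $t$ we have $(\log P')''\le-\beta_0/D^2$. Jensen's inequality and the error formula of the trapezoidal rule give
$$\frac{P'(s)P'(t)}{P[s,t]^2}\le\exp\Big(-\frac{\beta_0(s-t)^2}{6D^2}\Big).$$
As $|s-t|\le2D$, it follows that $\partial_1\partial_2\Phi_P\le-k_1/D^2$ for a constant $k_1>0$.

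Thus $Q_P\le0$ when $a$ and $b$ are on the same side of $x$, which gives (3). When $a<x<b$, restrict the integral to $x-m<s<x<t<x+m$, where $D\le2d(x)$. This gives $Q_P\ge k_1m^2/(4d(x)^2)$. Since $\varphi$ is bi-Lipschitz, (2) follows.
\end{proof}

\section{Real bounds for periodic orbits}\label{SecBounds}

Throughout this section we fix a periodic orbit $x_{t+1}=f(x_t)$, $t\in\ZZ$, without traps. Let $n$ be the least multiple of its period such that $Df^n(x_0)>0$. Let $I_t$ be the branch and $T_t$ the $n$-cylinder containing $x_t$.

Label the two sides of each $x_t$ by $+$ and $-$, in such a way that $f$ respects the labels. The labels are $n$-periodic in $t$. Denote by $I_t^\pm$ and $T_t^\pm$ the corresponding components of $I_t\setminus\{x_t\}$ and $T_t\setminus\{x_t\}$.

\begin{Lemma}\label{cyl}
Among $n$ consecutive intervals $T_t$, at most two contain any given point. In particular, their lengths add up to at most $2$. Moreover, $T^\pm_{t+1}\subset f(T_t^\pm)$.
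\end{Lemma}

\begin{proof}
Let $q$ be the least period of the itinerary. By Lemma~\ref{comb}(1), $n$ is $q$ or $2q$. If $T_s$ meets $T_t$, then $x_s$ and $x_t$ have the same itinerary, so $s\equiv t \pmod q$. This proves the first statement.

The map $f^n$ is increasing on $T_t$ and fixes $x_t$. So $f^n(T_t^+)$ either contains $T_t^+$ or is contained in it. By the maximality of a cylinder, $f^j(T_t^+)=I_{t+j}^+$ for some $0\le j<n$. If $f^n(T_t^+)\subset T_t^+$, this interval is a trap. Hence $f^n(T_t^+)\supset T_t^+$ for every $t$.

Now write $y\in T^+_{t+1}$ as $y=f^n(y')$ with $y'\in T^+_{t+1}$. The point $z=f^{n-1}(y')$ lies in $I^+_{t+n}=I_t^+$, and $f(z)=y\in T_{t+1}$. So $z\in T_t^+$. The side $-$ is treated in the same way.
\end{proof}

We use the following $n$-periodic quantities:
$$m_t=\min\{|T_t^+|,|T_t^-|\},\qquad w_t=\frac{|T_t^+||T_t^-|}{|T_t|}\le m_t,\qquad u_t^\pm=\frac{w_t}{|T_t^\pm|},$$
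$$\eps_t=\frac{w_t}{d(x_t)},\qquad \eps_t^\pm=\frac{w_t}{|I_t^\pm|}\le\eps_t,\qquad
b_t=\sum_\pm\Big(u^\pm_{t+1}-\frac{w_{t+1}}{|f(T_t^\pm)|}\Big).$$
Note that $u_t^++u_t^-=1$, and that both terms of $b_t$ are non-negative by Lemma~\ref{cyl}. The number $\eps_t$ compares the size of the cylinder with the distance to the ends of the branch. The number $b_t$ measures how much larger $f(T_t)$ is than $T_{t+1}$.

Applying \eqref{identity} with $a,b$ the endpoints of $T_t$, we obtain $|Df(x_t)|(1-b_t)/w_{t+1}=e^{Q_f}/w_t$. By Lemma~\ref{dist}(2),
\begin{equation}\label{gain}
\log\frac{|Df(x_t)|\,w_t}{w_{t+1}}\ge k_0\eps_t^2+b_t-m_t\,\varpi(|T_t|).
\end{equation}
In particular,
\begin{equation}\label{wt}
w_{t+1}\le e^{K|T_t|}\,|Df(x_t)|\,w_t.
\end{equation}

If $Y\supset T_t^+$ is an interval having $x_t$ as an endpoint, its \emph{excess} is
$$\Delta_t(Y)=w_t\Big(\frac1{|T_t^+|}-\frac1{|Y|}\Big)=u_t^+-\frac{w_t}{|Y|}\in[0,u_t^+].$$

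\begin{Lemma}\label{excess}
If $T_t^+\subset Y\subset I_t^+$, then
\begin{equation}\label{ex1}
\Delta_{t+1}(f(Y))\le b_t+e^{2K|T_t|}\Delta_t(Y).
\end{equation}
Furthermore,
\begin{equation}\label{ex2}
u^+_{t+1}\le b_t+e^{2K|T_t|}\Delta_t(I_t^+)+Ke^K\eps_t^+ .
\end{equation}
\end{Lemma}

\begin{proof}
We have
$$\Delta_{t+1}(f(Y))=\Big(u^+_{t+1}-\frac{w_{t+1}}{|f(T_t^+)|}\Big)+w_{t+1}\Big(\frac1{|f(T_t^+)|}-\frac1{|f(Y)|}\Big).$$
The first term is at most $b_t$. The second is at most $e^{2K|T_t|}\Delta_t(Y)$, by \eqref{identity}, Lemma~\ref{dist}(3) and \eqref{wt}. This is \eqref{ex1}.

Next, $u^+_{t+1}=\Delta_{t+1}(f(I_t^+))+w_{t+1}/|f(I_t^+)|$. The last term is at most $Ke^K\eps_t^+$, by Lemma~\ref{dist}(1) and \eqref{wt}. This gives \eqref{ex2}.
\end{proof}

\begin{Proposition}[Real bounds]\label{bounds}
There is $\delta>0$, depending only on $f$, such that every periodic orbit without traps satisfies
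$$\max_t\eps_t\ge\delta\qquad\text{or}\qquad\sum_{t=1}^nb_t\ge\delta.$$
\end{Proposition}

\begin{proof}
Let $M=Ke^{5K}$ and $a=1/(12M^2)$, and let $E$ be the number of ends of branches. Choose $0<\delta\le a$ such that
\begin{equation}\label{delta}
1-\delta+a/E>(1+\delta)(1+4\delta).
\end{equation}
Suppose that both inequalities of the proposition fail. We will produce a trap. Let $W_t^\pm$ be the open interval of length $4w_t$ adjacent to $x_t$ on the side $\pm$.

\begin{claim}
If $u_i^+\ge1/2$, there are times $s,t<i$ such that:
\begin{enumerate}
\item[(a)] $I_t^+$ lies in an $(i-t)$-cylinder and $f^{i-t}(I_t^+)\subset W_i^+$;
\item[(b)] $u_s^-\ge1/2$ and $W_s^-\subset I_t^+$.
\end{enumerate}
The same holds with the signs exchanged.
\end{claim}

\begin{proof}[Proof of the Claim]
For $i-n<t\le i$, let $Y_t$ be the part of $I_t^+$ in the $(i-t+1)$-cylinder of $x_t$, and put $\Delta_t=\Delta_t(Y_t)$. We have $Y_{i-n+1}=T^+_{i-n+1}$ and $Y_i=I_i^+$. Therefore
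$$\Delta_{i-n+1}=0\qquad\text{and}\qquad\Delta_i=u_i^+-\eps_i^+\ge\tfrac12-\delta.$$

For $t<i$ we have $Y_t=I_t^+\cap f^{-1}(Y_{t+1})$. Call $t$ a \emph{record} if $Y_t=I_t^+$. If $t$ is not a record, then $f(Y_t)=Y_{t+1}$. Let $S_t$ be the sum of $\eps_j^+$ over the records $j$ with $i-n<j<t$. Apply \eqref{ex2} at the records and \eqref{ex1} at the other times. Since the lengths $|T_j|$ add up to at most $2$, and the $b_j$ to less than $\delta$, we get
$$\Delta_t\le M(\delta+S_t).$$
For $t=i$ this gives $S_i>a$. Hence the set $\mathcal R$ of records $t$ with $S_t\le a$ satisfies
\begin{equation}\label{mass}
\sum_{t\in\mathcal R}\eps_t^+>a.
\end{equation}

Let $t\in\mathcal R$. Then $\Delta_t\le2Ma$, so $u_t^+=\Delta_t+\eps_t^+\le1/4$ and $u_t^-\ge1/2$. The interval $I_t^+=Y_t$ follows the orbit up to time $i$, and each of its images contains the corresponding $T_j^+$ by Lemma~\ref{cyl}. Iterating \eqref{ex1}, we see that $Z=f^{i-t}(I_t^+)$ satisfies
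$$\Delta_i(Z)\le M(\delta+\Delta_t)\le3M^2a=\tfrac14 .$$
So $w_i/|Z|=u_i^+-\Delta_i(Z)\ge1/4$, that is, $Z\subset W_i^+$. Thus every $t\in\mathcal R$ satisfies (a), and every $s\in\mathcal R$ satisfies the first half of (b).

By \eqref{mass}, there is a subset $\mathcal R'\subset\mathcal R$ with $\sum_{j\in\mathcal R'}\eps_j^+>a/E$ such that all the intervals $I_j^+$, $j\in\mathcal R'$, are adjacent to the same end $\gamma$ of the same branch. Choose $s,t\in\mathcal R'$ so that $\ell=|I_s^+|$ is smallest and $\ell'=|I_t^+|$ is largest.

For $j\in\mathcal R'$, the interval $(x_j-w_j,x_j+w_j)$ lies in $T_j$. Its points are at distance between $(1-\delta)\ell$ and $(1+\delta)\ell'$ from $\gamma$. By Lemma~\ref{cyl}, these intervals cover each point at most twice. Hence
$$(1+\delta)\ell'-(1-\delta)\ell\ge\sum_{j\in\mathcal R'}w_j\ge\ell\sum_{j\in\mathcal R'}\eps_j^+>\frac{a\ell}E .$$
By \eqref{delta}, $\ell'>(1+4\delta)\ell\ge\ell+4w_s$. The side $-$ of $x_s$ is the one away from $\gamma$, so $W_s^-\subset I_t^+$.
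\end{proof}

One of $u_0^\pm$ is at least $1/2$. Apply the Claim to $i=0$ with that sign, then to $i=s$ with the opposite sign, and so on. We obtain intervals $U_1,U_2,\dots$, each of the form $I_t^\pm$, such that a positive iterate of $f$ maps $U_{k+1}$ diffeomorphically into $U_k$. There are only finitely many intervals $I_t^\pm$, so $U_k=U_l$ for some $k<l$. This interval is a trap, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{D}}\label{SecD}

We may assume \eqref{star}. By Lemma~\ref{comb}(2), a periodic orbit of large period has no traps, and we use the notation of Section~\ref{SecBounds}. Add \eqref{gain} over $t=1,\dots,n$. Since $w_t$ is periodic, Proposition~\ref{bounds} gives
$$\log Df^n(x_0)\ge\rho_0-\sum_{t=1}^nm_t\,\varpi(|T_t|),\qquad\rho_0=\min\{k_0\delta^2,\delta\}.$$
Fix $\zeta>0$ with $2\varpi(\zeta)<\rho_0/4$. At most $2/\zeta$ of the intervals $T_t$ are longer than $\zeta$, so
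$$\sum_{t=1}^nm_t\,\varpi(|T_t|)\le2\varpi(\zeta)+\frac{2K}\zeta\max_tm_t .$$
By Lemma~\ref{comb}(3), $\max_tm_t$ tends to zero as the period tends to infinity. Thus $\log Df^n(x_0)\ge\rho_0/2$ for large periods. As $n$ is the period or its double, the theorem holds with $1+\rho=e^{\rho_0/4}$. \qed

\section{Finiteness of attractors: proofs of Theorems~\ref{A} and~\ref{B}}\label{SecFin}

\begin{proof}[Proof of Theorem~\ref{A}]
The first statement follows from Theorem~\ref{D} and Corollary~\ref{criterion}.

Suppose that $f$ is analytic and $\cc_f\ne\emptyset$. The domain of $f^n$ has finitely many components. Let $W$ be one of them. Each end of $W$ either is $0$ or $1$ and belongs to $W$, or is sent to a critical lateral point by some $f^j$ with $j<n$. At least one end is of the second kind, and $Df^n\to0$ at such an end. So $f^n|_W$ is not the identity and, by Rolle's theorem, its fixed points do not accumulate at these ends. By analyticity they are finite in number.
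\end{proof}

For Theorem~\ref{B} we combine Theorem~\ref{D} with the classical device of locally maximizing the number of singular points attracted to sinks (compare \cite{MSS,dM}). We also move the discontinuities while keeping the branches fixed, as is done for piecewise contractions in \cite{NPR}.

\begin{proof}[Proof of Theorem~\ref{B}]
We begin with (2). Composing $f$ with an affine contraction close to the identity, we may assume that the closure of its image lies in $(0,1)$.

Let $c_1<\dots<c_k$ be the regular exceptional points, and put $c_0=0$, $c_{k+1}=1$. Extend $f|_{(c_j,c_{j+1})}$ slightly beyond the regular points, as a $C^r$ map $f_j$ with non-zero derivative there. Let $Z$ be a small compact neighborhood of the critical exceptional points, on which $|Df|<1$. Consider the maps
$$g=f_j+\psi_j\quad\text{on }(c_j',c_{j+1}'),$$
where $c_0'=0$, $c_{k+1}'=1$, the other $c_j'$ are close to $c_j$, and the functions $\psi_j\in C^r([0,1])$ vanish on $Z$ and are $C^1$ small. These data form an open subset $\cu$ of a Fr\'echet space. Every $g\in\cu$ is a non-flat piecewise $C^r$ map with the same orders as $f$. We show that the hypotheses of Corollary~\ref{criterion} hold on a residual subset of $\cu$.

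\smallskip
\emph{Bounded periods.} Let $\nu(g)$ be the number of regular lateral points $\gamma$ such that the orbit of $g(\gamma)$ avoids $\cc_g$ and converges to a hyperbolic attracting periodic orbit. This property of $\gamma$ is open in $g$. So $\nu$ is bounded and lower semicontinuous, hence locally constant on an open and dense set $\cu_0\subset\cu$.

Suppose that some $g\in\cu_0$ has non-repelling orbits of unbounded periods. By Theorem~\ref{D}, there is a regular lateral point, say $c_-$, each of whose one-sided neighborhoods meets such orbits of arbitrarily large period. The point $c_-$ is not counted in $\nu(g)$, for otherwise one of these neighborhoods would lie in a single basin.

Choose a non-repelling orbit whose last point $x$ to the left of $c$ is very close to $c$. An arbitrarily small perturbation near $x$, which fixes the orbit and decreases $|Dg(x)|$, makes the orbit hyperbolic attracting. Now move the exceptional point $c$ to a point $c'\in(x,c)$. This is possible because both sides of $c$ are regular, and it does not affect the orbit of $x$. If $c'$ is close enough to $x$, the return map contracts $(x,c')$ towards $x$, so $c'_-$ is counted in $\nu$. The lateral points counted before are still counted. Thus $\nu$ takes a larger value arbitrarily near $g$, a contradiction.

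\smallskip
\emph{Finitely many points of each period.} Let $\mathcal D_n$ be the set of $g\in\cu$ such that $g(\gamma),\dots,g^n(\gamma)\notin\cc_g$ for every regular lateral point $\gamma$. This set is open. It is also dense. Indeed, if $g^j(\gamma)$ is the first of these points in $\cc_g$, a small change of $g$ on a small neighborhood of $\gamma$ moves it off $\cc_g$, and finitely many such changes suffice.

Let $g\in\mathcal D_n$. Its periodic orbits of period at most $n$ stay away from the regular exceptional points. Those that come close to a critical exceptional point have multiplier close to $0$. Both facts are locally uniform in $g$. So the non-hyperbolic orbits of period at most $n$ lie in a compact set on which $g$ is $C^r$. Each of them has a point outside $Z$, where we are free to perturb.

The usual Kupka--Smale argument \cite[Chapter III]{MS} therefore applies. It shows that all orbits of period at most $n$ are hyperbolic, for $g$ in an open and dense subset $\mathcal K_n$ of $\mathcal D_n$. For such $g$ the set $\fix(g^n)$ is finite, since by Rolle's theorem an accumulation point would give a non-hyperbolic orbit.

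The set $\cu_0\cap\bigcap_n\mathcal K_n$ is residual in $\cu$, which proves (2).

\smallskip
To prove (1), approximate a map of $PC_d^r$ by one whose pieces are $C^\infty$ Morse functions, with non-zero derivative at their endpoints. Declare the partition points and the turning points exceptional. The former are regular, and the latter are critical of order $2$. The perturbations used for (2) vanish near the turning points, so they remain in $PC_d^r$.
\end{proof}

\section{Infinitely many attractors: proof of Theorem~\ref{C}}\label{SecC}

The middle branch of $f$ is close to the involution $x\mapsto-x$. It has a weakly attracting fixed point, while points farther out drift slowly towards the discontinuities. A point that leaves on the left is returned to the middle branch by the two affine branches, which contract by a factor $8$. It then drifts out again, and the drift expands by a factor $8$. We will see that the induced map near $x=1$ has the same form as $f$. The parameters are then found by a nested construction, as in Newhouse's theorem \cite{Ne}.

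\subsection{The limit model}
Put $B(x)=1-(x-1)/8$. Let $X^T_\theta$ be the time-$T$ map of the equation $\dot x=x^3-\theta x$. The substitution $y=x^{-2}$ shows that $X=X_\theta^T(\xi)$ satisfies
$$X^{-2}=e^{2\theta T}\xi^{-2}-\frac{e^{2\theta T}-1}{\theta},\qquad DX^T_\theta(\xi)=e^{2\theta T}X^3\xi^{-3}.$$
Its Schwarzian derivative is $SX_\theta^T=6\int_0^T(DX^t_\theta)^2\,dt$, which is positive for real $\theta,\xi$ and $T>0$.

Given a constant $L>0$ and $p=(\tau,\theta)$, set
$$F^0_p(x)=X_\theta^{L/\tau^2}\big(-B(\tau-x)\big),\qquad \Lambda^0(p)=\big(F_p^0(1)-1,\;DF_p^0(1)+1\big).$$

\begin{Lemma}\label{model}
There are $L>0$ and $p_*=(\tau_*,\theta_*)$, arbitrarily close to $(14,0)$ and with $\theta_*>0$, such that $p_*$ is a non-degenerate zero of $\Lambda^0$.
\end{Lemma}

\begin{proof}
Put $\xi=-B(\tau-1)=(\tau-10)/8$ and $T=L/\tau^2$. By the formulas above, a local diffeomorphism of the target turns $\Lambda^0$ into $(E_1,E_2)$, where
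$$E_1=e^{2\theta T}\xi^{-2}-\frac{e^{2\theta T}-1}\theta-1,\qquad E_2=2\theta T-3\log(2\xi).$$
Both vanish at $(\xi,T,\theta)=(1/2,3/2,0)$, which corresponds to $\tau=14$. At that point
$$dE_1=-16\,d\xi-2\,dT+\tfrac{15}2\,d\theta,\qquad dE_2=-6\,d\xi+3\,d\theta.$$
So for each small $\theta_*>0$ there is a nearby solution $(\xi_*,T_*)$. It determines $\tau_*=10+8\xi_*$ and $L=T_*\tau_*^2$.

With $L$ fixed, at the point above we have $d\xi=\frac18d\tau$ and $dT=-\frac3{14}d\tau$. The Jacobian of $(E_1,E_2)$ with respect to $(\tau,\theta)$ is then
$$\det\begin{pmatrix}-11/7&15/2\\-3/4&3\end{pmatrix}=\frac{51}{56}.$$
It remains non-zero for small $\theta_*$.
\end{proof}

Fix $L$ and $p_*$, with $\theta_*<1/100$ and $|\tau_*-14|<1/10$. Let $\mathcal P\subset\CC^2$ be the polydisc of radius $r_0<\theta_*/2$ about $p_*$. We take $r_0$ so small that
$$\big|X_\theta^{s/\tau^2}(-B(\tau-x))\big|<3/2\qquad\text{for }p\in\mathcal P,\ |x-1|<r_0,\ 0\le s\le L.$$
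By Cauchy's estimates and the contraction principle, there is a closed ball $\mathcal Q\subset\mathcal P$ about $p_*$ with the following property:
\begin{itemize}
\item[($*$)] Every holomorphic map $\mathcal P\to\CC^2$ uniformly close enough to $\Lambda^0$ has exactly one zero in $\mathcal Q$. This zero is interior and non-degenerate, and it is a Lipschitz function of the map in the uniform norm.
\end{itemize}
Below, the constants in $O(\cdot)$ depend only on these choices. We fix a small $\eta>0$, also depending only on them, and take $\eps$ small in terms of $\eta$.

\subsection{Renormalization}

\begin{Definition}
An \emph{$\eps$-family} is a pair of functions $A_p(x),G_p(x)$, holomorphic for $p=(\tau,\theta)\in\mathcal P$ and $|x|<3$ and real for real arguments, such that $A_p(0)=0$ and
\begin{align}
&|A_p(x)+x|\le\eta,\qquad|G_p(x)-x-\tau|\le\eta&&(|x|<3),\label{fam1}\\
&|A_p^2(x)-x-\eps\tau^{-2}(x^3-\theta x)|\le\eta\eps&&(|x|<2).\label{fam2}
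\end{align}
For real $p$ and $d\in J=[-1.1,-0.9]$, let $f_{p,d}$ be the map of $[-2,15]$ equal to $G_p$ on $[-2,d)$, to $A_p$ on $(d,1)$ and to $B$ on $(1,15]$.
\end{Definition}

For real $p$, the map $A_p$ is decreasing on $[-2,2]$. By \eqref{fam2} and Cauchy's estimate, $DA_p(0)^2=1-\eps\theta\tau^{-2}+O(\eta\eps)<1$. So $0$ is a hyperbolic attracting fixed point of $f_{p,d}$.

\begin{Proposition}\label{renorm}
Let $(A,G)$ be an $\eps$-family, with $\eps$ small. There are an $\eps'$-family $(A',G')$ with $0<\eps'\le\eps/2$, and a continuous map $(p',d')\mapsto(p,d)$ of $(\mathcal Q\cap\RR^2)\times J$ into itself, with the following property. For some $0<\sigma<1/2$, depending on $p'$, the map $h(y)=1+\sigma(y-1)$ conjugates each of the three branches of $f'_{p',d'}$ to a restriction of an iterate of $f_{p,d}$. Here $f'$ is the map associated with $(A',G')$.
\end{Proposition}

\begin{proof}
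Let $N=\lfloor L/\eps\rfloor$ and
$$F_p=A_p^{2N+1}\circ B\circ G_p\circ A_p .$$
By \eqref{fam2}, iterating $A_p^2$ is Euler's method with step $\eps$ for the vector field $\tau^{-2}(x^3-\theta x)$, with an error of at most $\eta\eps$ per step. By \eqref{fam1} and Gronwall's inequality, the $N$ iterates stay within $O(\eta)$ of the exact solution. In particular they stay in $|x|<2$. Thus $F_p(x)$ is holomorphic for $p\in\mathcal P$ and $|x-1|<r_0$, and $F_p=F_p^0+O(\eta)$ there.

Hence $\Lambda(p)=(F_p(1)-1,DF_p(1)+1)$ equals $\Lambda^0(p)+O(\eta)$. By ($*$) it has a unique zero $\hat p\in\mathcal Q$, which is real by symmetry. Put
$$v(p)=\frac{A_p^2(1)-1}\eps=\frac{1-\theta}{\tau^2}+O(\eta),\qquad \eps'=\tfrac13\,\eps^2\,v(\hat p)^2\,SF_{\hat p}(1).$$
For real $p\in\mathcal Q$, the number $SF_p^0(1)$ is bounded below by a positive constant. So $\eps'/\eps^2$ lies between two positive constants.

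\smallskip
\emph{The new parameters.} Given $p'=(\tau',\theta')\in\mathcal P$, write $\sigma=\eps v(p)/\tau'$ and $z=1-\sigma$, and consider the following equations for $p$:
\begin{equation}\label{cross}
F_p(z)=z,\qquad DF_p(z)=-1+\frac{\eps'\theta'}{2\tau'^2}.
\end{equation}
They have the form $\Lambda(p)+O(\eps)=0$, and are holomorphic in $(p,p')$. By ($*$) they have a unique solution $p=p(p')\in\mathcal Q$. It is holomorphic in $p'$, is real for real $p'$, and satisfies $p=\hat p+O(\eps)$. With this $p$, and $h(y)=1+\sigma(y-1)$, define
$$A'_{p'}=h^{-1}\circ F_p\circ h,\qquad G'_{p'}=h^{-1}\circ A_p^2\circ h .$$
Note that $h(0)=z$ and that $h$ commutes with $B$.

\smallskip
\emph{The new family.} The function $(A_p^2(x)-x)/\eps$ is holomorphic and bounded on $|x|<2$. So
\begin{equation}\label{drift}
A_p^2(x)-x=\eps v(p)+O(\eps^2)=\sigma\big(\tau'+O(\eps)\big)\qquad\text{if }x=1+O(\eps).
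\end{equation}
Thus $G'_{p'}(y)=y+\tau'+O(\eps)$.

Write $F_p(z+s)=z+\lambda s+a_2s^2+a_3s^3+O(s^4)$, where $\lambda=-1+O(\eps^2)$ is given by \eqref{cross}. Then $A'_{p'}(0)=0$ and $A'_{p'}(y)=-y+O(\eps)$. Moreover,
$$(A'_{p'})^2(y)=\lambda^2y+\lambda(1+\lambda)a_2\sigma y^2+\lambda\big(2a_2^2+(1+\lambda^2)a_3\big)\sigma^2y^3+O(\eps^3).$$
Here $\lambda^2=1-\eps'\theta'\tau'^{-2}+O(\eps^4)$, and the quadratic term is $O(\eps^3)$. Since $SF_p(z)=-6(a_3+a_2^2)+O(\eps^2)$, the cubic coefficient is
$$\tfrac13SF_p(z)\,\sigma^2+O(\eps^4)=\eps'\tau'^{-2}+O(\eps^3).$$
The last equality uses $p=\hat p+O(\eps)$, $z=1+O(\eps)$ and Cauchy's estimates. Therefore
$$(A'_{p'})^2(y)=y+\eps'\tau'^{-2}(y^3-\theta'y)+O(\eps\,\eps').$$
For small $\eps$, the pair $(A',G')$ is an $\eps'$-family and $\eps'\le\eps/2$.

\smallskip
\emph{The real dynamics.} Let $p'$ be real and $d'\in J$. Then $\sigma>0$. Put $e=h(d')<1$ and $d=A_p(e)$. As $d=-1+O(\eta)$, we have $d\in J$. For $0<x<1$, we have $A_p(x)>d$ if and only if $x<e$. Consequently,
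\begin{equation}\label{square}
f_{p,d}^2=A_p^2\quad\text{on }(0,e).
\end{equation}
Since $h([-2,d'))\subset(0,e)$, this settles the left branch of $f'_{p',d'}$. The right branch is $B$, which commutes with $h$, and $h((1,15])\subset(1,15]$.

For the middle branch, let $x=h(y)\in(e,1)$. The point $A_p(x)$ is close to $-1$ and smaller than $d$. Its image under $G_p$ is close to $13$, and the image of that under $B$ is close to $-1/2$. So
$$z_0:=f_{p,d}^4(x)=A_p\circ B\circ G_p\circ A_p(x)>0.4 .$$
Put $z_j=A_p^{2j}(z_0)$. By \eqref{fam2}, $A_p^2(s)>s$ for $0.4\le s<2$, so $z_0<z_1<\dots<z_N$. Also $z_N=F_p(x)=h(A'_{p'}(y))$ satisfies $|z_N-1|<3\sigma$. By \eqref{drift}, $z_N-z_{N-1}>13\sigma$. Hence
$$z_{N-1}<1-10\sigma<1-2.1\sigma\le e .$$
Thus \eqref{square} applies to $z_0,\dots,z_{N-1}$, and $f_{p,d}^{2N+4}=F_p$ on $(e,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For small $\eps_0$, the maps
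$$G_p(x)=x+\tau,\qquad A_p(x)=-x+\frac{\eps_0}{2\tau^2}(\theta x-x^3)$$
form an $\eps_0$-family. Applying Proposition~\ref{renorm} repeatedly, we obtain $\eps_k$-families for all $k\ge0$. We also obtain continuous self-maps of the compact set $(\mathcal Q\cap\RR^2)\times J$, which send the parameters of level $k+1$ to those of level $k$. By compactness, there is a sequence $(p_k,d_k)$, $k\ge0$, in which each term is the image of the next. Let $\sigma_k$ be the corresponding scaling factors.

The map $f=f_{p_0,d_0}$ has the form stated in the theorem, with $\kappa=\eps_0/(2\tau^2)$. By induction, $y\mapsto1+\sigma_0\cdots\sigma_{k-1}(y-1)$ conjugates each branch of the map of level $k$ to a restriction of an iterate of $f$. The middle branch has a hyperbolic attracting fixed point at $0$. So
$$1-\sigma_0\cdots\sigma_{k-1},\qquad k\ge1,$$
are hyperbolic attracting periodic points of $f$. They are distinct, so they belong to infinitely many orbits.

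Finally, on each component of its domain, $f^n$ is a polynomial other than the identity. Indeed, its degree is greater than one if the middle branch is used. Otherwise it is a non-trivial translation or an affine contraction. Hence $\fix(f^n)$ is finite.
\end{proof}

\end{document}
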